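\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\inst}{\mathbb{I}}
\newcommand{\feas}{\mathcal{F}}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\polytope}{\mathcal{P}}
\newcommand{\pol}{\mathrm{A}}
\newcommand{\so}{\mathrm{B}}
\newcommand{\util}{\mathrm{Util}}
\newcommand{\val}{\mathrm{Val}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\exanteopt}{\mathrm{ExAnteOpt}}
\newcommand{\exante}{\mathrm{ExAnte}}
\newcommand{\comgap}{\mathrm{ComGap}}
\newcommand{\semi}{\mathrm{OSSO}}
\newcommand{\freeorder}{\mathrm{FreeOrder}}
\newcommand{\accept}{\mathsf{accept}}
\newcommand{\halt}{\mathsf{halt}}
\newcommand{\E}{\operatorname{E}}
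\newcommand{\rank}{\operatorname{rank}}
\newcommand{\one}{\mathbf{1}}

\title{Commitment Gap without Surrogate Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Costly Information Combinatorial Selection (CICS), each of $n$ elements is inspected through its own Markov decision process, and the goal is to choose a feasible set of large value net of inspection costs. Chawla, Christou and Dang proved that \emph{committing policies}, which fix in advance how each element will be inspected, achieve the ratio of any ex ante free-order prophet inequality for the feasibility constraint. For matroids this ratio is $1-1/e$. Their proof goes through Gittins-type grades, the surrogate values built from them, and a theorem that amortizes costs against these values.

We give a short, self-contained proof that uses none of these. A linear program yields one inspection rule per element. We replace each rule by a two-point random variable with the same success probability and mean, run the prophet algorithm on these variables, and conclude by independence and linearity of expectation. The proof gives the full theorem: it covers every downwards-closed constraint, processes with cycles, one-sided semi-online algorithms, and efficient computation.
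\end{abstract}

\section{Introduction}

A decision maker often has to pay to find out what her options are worth. The classical model is the {\bf Pandora's Box} problem of \citet{W79}, where a single payment reveals the value of an option. Costly Information Combinatorial Selection (CICS), due to \citet{CCHS26} and \citet{BLW25}, allows many stages and many kinds of inspection. Each element is a Markov decision process (MDP) with costly actions, and the elements finally selected must form a set in a given downwards-closed family $\feas$. Finding an optimal policy is NP-hard already in very restricted cases \citep{FLL23}.

A {\bf committing policy} decides beforehand which action it would take at each state of each MDP. It remains free to choose which MDP to advance and when to stop. The fraction of the optimal utility that such policies can retain is the {\bf commitment gap}. The main theorem of \citet[Theorem 5.4 and Corollary 5.5]{CCD25} bounds this gap through a problem in which information is free. It says that if a \emph{one-sided semi-online} algorithm, and in particular a free-order prophet algorithm, always obtains an $\alpha$ fraction of the ex ante optimum over $\feas$, then committing policies obtain an $\alpha$ fraction of the optimum in every CICS instance over $\feas$. Known prophet inequalities then give $1-1/e$ for matroids, $1/(k+1)$ for $k$-systems, and constants for knapsacks and matchings \citep[Table 1]{CCD25}.

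In this paper, {\bf we prove this theorem directly, with no index theory and no amortization of costs}. The argument consists of three short lemmas, all proved here from the definitions.

\subsubsection*{Surrogate Values and the Original Proof}

The proof in \citep{CCD25} starts by solving an ex ante relaxation, which turns each MDP into a Markov chain. It then assigns a grade to every state of every chain, and defines the surrogate value of a trajectory as the least grade on it. An amortization theorem of \citet{GJSS19}, which builds on \citep{DTW03}, bounds the utility of any policy by the surrogate value it collects, with equality under a condition called promise of payment. This theorem is applied twice. The inequality bounds the relaxation, and the equality evaluates a policy that simulates the semi-online algorithm by pausing and resuming the chains according to their grades.

\subsubsection*{Effective Values}

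Surrogate values account for costs trajectory by trajectory, which is what one needs in order to pause a chain and return to it. Our observation is that the theorem never requires returning. The relaxation already says when to give up on each element, so it supplies a complete inspection rule. Suppose that the rule for element $i$ ends in acceptance with probability $q_i$ and has expected net payoff $u_i$. We call
\[
y_i=u_i/q_i
\]
the \emph{effective value} of $i$, after the effective prices of \citet{Y11}. Now compare two experiments: running the rule to its end, and probing a variable that equals $y_i$ with probability $q_i$ and $0$ otherwise. Each takes up element $i$ with probability $q_i$, and each pays $u_i$ in expectation. An algorithm must decide to perform the experiment before it sees the outcome, so it earns the same from both. This is the whole reduction. Table~\ref{table:compare} compares the two proofs.

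\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Step & Proof of \citep{CCD25} & This paper\\ \hline
Relaxation & concave program over $n$ local LPs & one LP\\ \hline
Stand-in for an MDP & least grade along a trajectory & $y_i$ with probability $q_i$, else $0$\\ \hline
Bound on the relaxation & amortization theorem & the identity $q_iy_i=u_i$\\ \hline
Policy & pauses and resumes by grade & runs each rule at most once\\ \hline
Utility of the policy & amortization with promise of payment & independence\\ \hline
\end{tabular}
\caption{The steps of the two proofs.}
\label{table:compare}
\end{table}

\subsubsection*{Computational Considerations}

As in \citep{CCD25}, efficiency requires a separation oracle for the polytope of $\feas$ and an efficient semi-online algorithm. Our policy solves one linear program and computes no grades. For a matroid it then sorts the elements by effective value and, in that order, runs the rule of each element that can still be added.

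\subsection{Related Work}

\subsubsection*{Selection with Costly Information}

The theorem we prove belongs to \citet{CCD25}, and we know of no other proof of it. It has since been used in an approximation scheme for Pandora's problem with nonobligatory inspection \citep{BHL26}. The ex ante relaxation of CICS is due to \citet{BLW25}. They also explore the MDPs one at a time, reducing acyclic instances to fixed-order ex ante prophet inequalities through a chain of three reductions, one of which amortizes costs by Weitzman indices. Amortization of this kind was developed in \citep{KWW16,S18,GJSS19,CCHS26}. It is also behind the results of \citep{CCD25} that compare against the \emph{ex post} optimum for Markov chains. Those results, like the ones on query-commit matching and on minimization, are separate from the main theorem and are not reproved here.

\subsubsection*{Ex Ante Relaxations and Sequential Rounding}

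The closest precedent for our reduction is the analysis by \citet{Y11} of the posted-price mechanisms of \citet{CHMS10}. There a buyer who is served with probability $q$ for expected revenue $R$ is treated as paying the effective price $R/q$. We apply this device to the net payoff of an inspection rule. Solving a relaxation over single-agent or single-arm policies and then executing them in sequence is also the method of \citet{A14} for auctions and of \citet{GM13} for bandits. Two-point distributions appear in \citep{CCD25} as well, as worst cases for the problem with free information.

\subsubsection*{Constrained MDPs}

The occupation-measure LP, and the memoryless rule obtained by normalizing its solution, are classical \citep{Alt99}. They were brought to CICS in \citep{CCD25}, and we keep this part of their approach. Our check that the rule performs as promised uses a standard domination argument in place of uniqueness for a linear system, so cycles of zero cost need no special treatment.

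\subsection{Organization}

Sections~\ref{sec:notation}--\ref{sec:bcs} define the two selection problems and state what we need from the relaxation. Section~\ref{sec:main} gives the reduction and the main theorem. Section~\ref{sec:lp} solves the relaxation. Appendix~\ref{app:greedy}, which the main theorem does not use, recalls the greedy bounds for matroids and $k$-systems.

\section{Notation}\label{sec:notation}

The elements are $[n]=\{1,\dots,n\}$, and $\feas\subseteq 2^{[n]}$ is a nonempty downwards-closed family. Let $\polytope(\feas)$ be the convex hull of the indicator vectors of its members. This polytope is itself downwards closed: if $q\in\polytope(\feas)$ and $0\le q'\le q$, then $q'\in\polytope(\feas)$. To see this, draw a feasible set with marginals $q$ and keep each of its elements $i$ with probability $q'_i/q_i$.

For a distribution $D$ on the reals, $F_D(q)$ is the mean of its top $q$ fraction of probability mass, with an atom split if necessary and with $qF_D(q)=0$ at $q=0$. Computational statements assume rational input.

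\section{Combinatorial Selection with Costly Information}\label{sec:cics}

An MDP $\mc$ has a finite state set $\Omega$, a root $\sigma\in\Omega$, and a set $T\subseteq\Omega$ of terminal states. A terminal state $s$ has a value $v(s)$ and an empty action set $A(s)$. Any other state $s$ has a finite nonempty action set $A(s)$. Action $a\in A(s)$ costs $c(a)\ge0$ and moves the process to $s'$ with probability $\Pi(s,a,s')$. Cycles are allowed.

A CICS instance $\inst$ consists of $\feas$ and independent MDPs $\mc_1,\dots,\mc_n$, each starting at its root. At each step, a policy either takes an action in one MDP and pays for it, or stops and accepts a set $S\in\feas$ of MDPs that are in terminal states. Policies may use randomness and the whole history, and they stop with probability one. The utility $\util_\inst(\pol)$ of a policy $\pol$ is the expected total value of the accepted states minus the expected total cost. Its supremum over all policies is $\opt(\inst)$.

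\subsection*{Committing Policies}

A \emph{commitment} specifies a distribution $\pi_i(s)$ over $A(s)$ for each non-terminal state $s$ of each $\mc_i$. A policy is \emph{committing} if there is a commitment such that, whenever the policy advances $\mc_i$ from $s$, the action is a fresh sample from $\pi_i(s)$.

\begin{definition}[Commitment Gap]
$\comgap(\inst)$ is the supremum of $\util_\inst(\pol)/\opt(\inst)$ over committing policies $\pol$. It is taken to be $1$ if $\opt(\inst)=0$.
\end{definition}

We will build committing policies from rules that look at a single MDP. The \emph{options} at a state $s$ are $O(s)=\{\accept,\halt\}$ if $s$ is terminal, and $O(s)=A(s)\cup\{\halt\}$ otherwise. We call $\accept$ and $\halt$ the \emph{exits}.

\begin{definition}[Local Rules]
A local rule $\phi$ for $\mc$ gives a distribution $\phi(s,\cdot)$ over $O(s)$ for every state $s$. A \emph{run} of $\phi$ starts at the root and follows options drawn from $\phi$ until it draws an exit. The run \emph{succeeds} if that exit is $\accept$. Its \emph{payoff} is the value of its last state if it succeeds, and $0$ otherwise, minus the cost of its actions. The rule is \emph{proper} if its run has finite expected length.
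\end{definition}

A policy that advances each $\mc_i$ only by carrying out a run of a fixed local rule $\phi_i$ is committing. Indeed, let $\pi_i(s)$ be $\phi_i(s,\cdot)$ conditioned on not halting, or an arbitrary distribution if $\phi_i(s,\halt)=1$. At a non-terminal state the policy first tosses a coin to decide whether the run halts, and if it does not, samples the action from $\pi_i(s)$.

\subsection*{Ex Ante Feasible Policies}

An \emph{ex ante feasible} policy may accept sets outside $\feas$, as long as its vector of acceptance probabilities lies in $\polytope(\feas)$. Let $\exanteopt(\inst)$ be the supremum of the utilities of such policies, so that $\exanteopt(\inst)\ge\opt(\inst)$. The following lemma, proved in Section~\ref{sec:lp}, says that local rules attain this benchmark.

\begin{lemma}\label{lem:relax}
For every CICS instance $\inst$ there are proper local rules $\phi_1,\dots,\phi_n$, a vector $q\in\polytope(\feas)$ and effective values $y_1,\dots,y_n\ge0$ such that
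\begin{enumerate}
\item[(a)] a run of $\phi_i$ succeeds with probability $q_i$ and has expected payoff at least $q_iy_i$;
\item[(b)] $\sum_i q_iy_i\ge\exanteopt(\inst)$.
\end{enumerate}
They can be computed in polynomial time given a separation oracle for $\polytope(\feas)$.
\end{lemma}

\section{Bayesian Combinatorial Selection}\label{sec:bcs}

An instance of Bayesian Combinatorial Selection (BCS) consists of $\feas$ and a known product distribution $\dist=D_1\times\dots\times D_n$, from which hidden values $X_1,\dots,X_n$ are drawn. There are no costs. The ex ante benchmark is
\[
\exante(\feas,\dist)=\max_{q\in\polytope(\feas)}\ \sum_{i=1}^n q_iF_{D_i}(q_i).
\]

\begin{definition}[One-Sided Semi-Online Algorithms \citep{CCD25}]
Such an algorithm maintains a set $S$, initially empty, and makes queries until it chooses to stop. A query $(i,\tau)$ names a threshold $\tau$ and an element $i\notin S$ with $S\cup\{i\}\in\feas$. The algorithm is told whether $X_i\ge\tau$. If so, $i$ is added to $S$. If not, $i$ may be queried again later.
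\end{definition}

Algorithms may be randomized, and they stop with probability one. The value of an algorithm $\so$ with final set $S_\so$ is $\val_{\feas,\dist}(\so)=\E[\sum_{i\in S_\so}X_i]$.

A \emph{free-order} algorithm is the variant that queries each element at most once, but sees $X_i$ itself after fixing the threshold. Let $\semi(\feas,\dist)$ and $\freeorder(\feas,\dist)$ be the suprema of the values of the two classes. A semi-online algorithm can imitate a free-order one by showing it, in place of $X_i$, a sample from $D_i$ conditioned on the answer to the query. Since the values are independent, this changes neither the law of the queries nor the expected gain from each query. Hence
\begin{equation}\label{eq:classes}
\semi(\feas,\dist)\ge\freeorder(\feas,\dist).
\end{equation}

\section{Relating CICS and BCS}\label{sec:main}

The next lemma replaces all of the machinery of surrogate values.

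\begin{lemma}\label{lem:simulate}
Let $\phi_i,q_i,y_i$ be as in Lemma~\ref{lem:relax}. Let $\dist$ be the product distribution in which $X_i=y_i$ with probability $q_i$ and $X_i=0$ otherwise. For every one-sided semi-online algorithm $\so$ for $(\feas,\dist)$, there is a committing policy $\pol_\so$ for $\inst$ with
\[
\util_\inst(\pol_\so)\ge\val_{\feas,\dist}(\so).
\]
\end{lemma}

\begin{proof}
Call a query $(i,\tau)$ \emph{live} if $\tau\le y_i$. The policy $\pol_\so$ executes $\so$ and answers ``no'' to every query that is not live. At the first live query to $i$, it carries out a run of $\phi_i$ in $\mc_i$. It sets $X_i=y_i$ if the run succeeds and $X_i=0$ otherwise, and answers this and all later queries to $i$ according to $X_i$. When $\so$ stops, the policy accepts the elements whose runs succeeded.

This policy is committing, since it only carries out runs of the $\phi_i$. It is feasible, since a successful run leaves $\mc_i$ in a terminal state and makes $\so$ add $i$ to its set.

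For the analysis, sample all $n$ runs in advance, independently of one another and of the coins of $\so$. Define $X_i$ from run $i$ as above, and let $Z_i$ be the payoff of that run. Then $X\sim\dist$, and every answer is correct for $X$ because $X_i\le y_i$. Let $L_i\in\{0,1\}$ indicate that $\so$ makes a live query to $i$. The realized utility of $\pol_\so$ is $\sum_iL_iZ_i$. The realized value of $\so$ is $\sum_iL_iX_i$, because $\so$ can add $i$ only at a live query, and does add it at the first one if $X_i>0$.

Before the first live query to $i$, every answer about $i$ is ``no'', whatever happens in run $i$. So $L_i$ is determined by the coins of $\so$ and the other runs, and is independent of $(X_i,Z_i)$. As $\E[Z_i]\ge q_iy_i=\E[X_i]$, we get
\[
\util_\inst(\pol_\so)=\sum_i\E[L_i]\,\E[Z_i]\ \ge\ \sum_i\E[L_i]\,\E[X_i]=\val_{\feas,\dist}(\so).\qedhere
\]
\end{proof}

\begin{theorem}[{\citep[Theorem 5.4]{CCD25}}]\label{thm:main}
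Let $\alpha\ge0$, and let $\so$ be a one-sided semi-online algorithm with $\val_{\feas,\dist}(\so)\ge\alpha\cdot\exante(\feas,\dist)$ for all product distributions $\dist$. Then every CICS instance $\inst$ over $\feas$ has a committing policy $\pol_\so$ with
\[
\util_\inst(\pol_\so)\ge\alpha\cdot\exanteopt(\inst)\ge\alpha\cdot\opt(\inst).
\]
If $\so$ is efficient and $\polytope(\feas)$ has an efficient separation oracle, then $\pol_\so$ can be constructed, and each of its decisions made, in polynomial time.
\end{theorem}

\begin{proof}
Take $\dist$ and $\pol_\so$ from Lemma~\ref{lem:simulate}. We have $q\in\polytope(\feas)$ and $q_iF_{D_i}(q_i)=q_iy_i$, so
\[
\util_\inst(\pol_\so)\ \ge\ \val_{\feas,\dist}(\so)\ \ge\ \alpha\cdot\exante(\feas,\dist)\ \ge\ \alpha\sum_iq_iy_i\ \ge\ \alpha\cdot\exanteopt(\inst),
\]
where the last step is Lemma~\ref{lem:relax}(b). After the computation in Lemma~\ref{lem:relax}, the policy only executes $\so$ and samples from the rules $\phi_i$.
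\end{proof}

The algorithm $\so$ is given $\dist$, so it may be chosen arbitrarily close to optimal for each $\dist$. Together with \eqref{eq:classes}, this yields the bound on the commitment gap.

\begin{corollary}[{\citep[Corollary 5.5]{CCD25}}]\label{cor:gap}
For every CICS instance $\inst$ over $\feas$,
\[
\comgap(\inst)\ \ge\ \inf_\dist\frac{\semi(\feas,\dist)}{\exante(\feas,\dist)}\ \ge\ \inf_\dist\frac{\freeorder(\feas,\dist)}{\exante(\feas,\dist)},
\]
where $\dist$ ranges over product distributions with positive and finite ex ante value.
\end{corollary}

The two infima are the frugal correlation gap and the ex ante free-order prophet ratio of \citep{CCD25}. All the commitment gap bounds in their Table~1 therefore follow from the same prophet inequalities that they use. In two cases the policy is especially simple; Appendix~\ref{app:greedy} gives the proof.

\begin{corollary}\label{cor:greedy}
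Consider the committing policy that scans the elements with $y_i>0$ in non-increasing order of $y_i$, runs $\phi_i$ if $i$ can be added to the elements chosen so far, and chooses $i$ if the run succeeds. Its utility is at least $(1-1/e)\,\opt(\inst)$ if $\feas$ is a matroid, and at least $\opt(\inst)/(k+1)$ if $\feas$ is a $k$-system.
\end{corollary}

\section{Computing Local Rules for the Ex Ante Relaxation}\label{sec:lp}

It remains to prove Lemma~\ref{lem:relax}. A \emph{flow} for an MDP $\mc$ is a vector of numbers $z(s,a)\ge0$, indexed by $s\in\Omega$ and $a\in O(s)$, such that for every state $s$,
\begin{equation}\label{eq:flow}
\sum_{a\in O(s)}z(s,a)=\one[s=\sigma]+\sum_{s'\in\Omega}\ \sum_{a\in A(s')}z(s',a)\,\Pi(s',a,s).
\end{equation}
When we sum \eqref{eq:flow} over $s$, the terms for actions cancel. Thus \emph{every flow has total mass $1$ on exits}. Define
\[
q(z)=\sum_{s\in T}z(s,\accept),\qquad
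u(z)=\sum_{s\in T}z(s,\accept)\,v(s)-\sum_{s\in\Omega}\ \sum_{a\in A(s)}z(s,a)\,c(a),
\]
and consider the linear program
\begin{equation}\label{eq:lp}
\text{maximize }\sum_{i=1}^nu(z_i)\quad\text{over flows $z_i$ for $\mc_i$ with }\big(q(z_1),\dots,q(z_n)\big)\in\polytope(\feas).
\end{equation}
The \emph{idle} flow, whose only nonzero entry is $z(\sigma,\halt)=1$, has $q(z)=u(z)=0$. So the program is feasible. It is bounded because costs are nonnegative and $q(z)\le1$. Hence it has an optimal solution.

\begin{lemma}\label{lem:upper}
The value of \eqref{eq:lp} is at least $\exanteopt(\inst)$.
\end{lemma}

\begin{proof}
Let $\pol$ be ex ante feasible, and suppose first that it takes a bounded number of steps. When it stops, record one exit at the current state of each $\mc_i$: $\accept$ if $i$ is accepted, and $\halt$ otherwise. Let $z_i(s,a)$ be the expected number of times that option $a$ is used at state $s$ of $\mc_i$. Each arrival at $s$, whether at the start or by a transition, is followed by exactly one option at $s$. Taking expectations gives \eqref{eq:flow}. Moreover $q(z_i)$ is the probability of accepting $i$, and $\sum_iu(z_i)=\util_\inst(\pol)$. So $\util_\inst(\pol)$ is at most the value of \eqref{eq:lp}.

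For a general $\pol$, cut it off after $m$ steps, accepting nothing if it has not yet stopped. This policy is ex ante feasible because $\polytope(\feas)$ is downwards closed. Its utility tends to $\util_\inst(\pol)$ as $m\to\infty$, by bounded convergence for the values and monotone convergence for the costs.
\end{proof}

\begin{lemma}\label{lem:rule}
Let $z$ be a flow and let $N(s)=\sum_{a\in O(s)}z(s,a)$. Let $\phi$ be the local rule with $\phi(s,a)=z(s,a)/N(s)$, which halts wherever $N(s)=0$. Then $\phi$ is proper, succeeds with probability $q(z)$, and has expected payoff at least $u(z)$.
\end{lemma}

\begin{proof}
Let $Q(s',s)=\sum_{a\in A(s')}\phi(s',a)\,\Pi(s',a,s)$ be the probability that a run at $s'$ moves next to $s$. We always have $z(s,a)=N(s)\phi(s,a)$. So, with row vectors and with $e_\sigma$ the unit vector at the root, \eqref{eq:flow} reads $N=e_\sigma+NQ$. Iterating gives, for every $m$,
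\[
N=e_\sigma(I+Q+\dots+Q^{m-1})+NQ^m\ \ge\ e_\sigma(I+Q+\dots+Q^{m-1}).
\]
As $m\to\infty$, the right side tends to the vector $N'$ of expected numbers of visits in a run of $\phi$. Hence $N'\le N$, and $\phi$ is proper.

The run uses option $a$ at $s$ an expected $z'(s,a)=N'(s)\phi(s,a)\le z(s,a)$ times. It ends with probability one, so $z'$ has total mass $1$ on exits, just as $z$ does. Therefore $z'=z$ on exits, while $z'\le z$ on actions. Since costs are nonnegative, the success probability is $q(z')=q(z)$ and the expected payoff is $u(z')\ge u(z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
Take an optimal solution of \eqref{eq:lp}. Let $q_i=q(z_i)$, and let $\phi_i$ be the rule of Lemma~\ref{lem:rule} for $z_i$. We have $u(z_i)\ge0$, since otherwise replacing $z_i$ by the idle flow would give a better feasible solution. If $q_i=0$, then $z_i$ collects no value and so $u(z_i)=0$. Set $y_i=u(z_i)/q_i$, or $y_i=0$ if $q_i=0$. In both cases $y_i\ge0$ and $q_iy_i=u(z_i)$. Now (a) is Lemma~\ref{lem:rule} and (b) is Lemma~\ref{lem:upper}.

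For the running time, the ellipsoid method solves a linear program exactly in polynomial time, given a separation oracle and a polynomial bound on the bit size of each constraint \citep{GLS88}. In \eqref{eq:lp} the flow constraints are explicit, and the others are those of the $0/1$ polytope $\polytope(\feas)$, which have polynomial bit size.
\end{proof}

\paragraph{Other Relaxations.}
The proofs remain valid if $\polytope(\feas)$ is replaced in \eqref{eq:lp} by any downwards-closed polytope between $\polytope(\feas)$ and $[0,1]^n$, provided that the guarantee of $\so$ holds for that polytope. This helps when $\polytope(\feas)$ itself is hard to separate, as it is for knapsack constraints.

\appendix
\section{Deferred Proofs}\label{app:greedy}

\subsection{Proof of Corollary~\ref{cor:greedy}}

The two estimates below are known. The one for matroids is the Poisson clock argument of \citet{CCPV07}, and the one for $k$-systems is due to \citet{CHMS10} and \citet{Y11}. We include them so that the numerical bounds can be checked without other sources.

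Number the elements of positive effective value so that $y_1\ge\dots\ge y_m>0$, and put $y_{m+1}=0$. The policy is $\pol_\so$ for the greedy algorithm $\so$ that, for $i=1,\dots,m$, makes the query $(i,y_i)$ if $i$ can be added. By Lemmas~\ref{lem:relax} and~\ref{lem:simulate}, it suffices to show that $\val_{\feas,\dist}(\so)\ge\alpha\sum_iq_iy_i$ for the claimed ratio $\alpha$. Write $q(U)=\sum_{i\in U}q_i$ and $G_j=S_\so\cap[j]$. Then
\[
\val_{\feas,\dist}(\so)=\sum_{j=1}^m(y_j-y_{j+1})\E|G_j|,\qquad
\sum_iq_iy_i=\sum_{j=1}^m(y_j-y_{j+1})\,q([j]).
\]
So we fix $j$ and prove that $\E|G_j|\ge\alpha\,q([j])$.

\paragraph{Matroids.}
Here $|G_j|=\rank(R)$, where $R=\{i\le j:X_i>0\}$. Give each $i\le j$ an independent exponential clock of rate $q_i$, and let $R_t$ be the set of clocks that have rung by time $t$. The rank of $R_t$ grows by one exactly when an element outside its span rings. Since $q\in\polytope(\feas)$, the span has $q$-mass at most $\rank(R_t)$. Hence $f(t)=\E[\rank(R_t)]$ satisfies $f'(t)\ge q([j])-f(t)$ and $f(0)=0$, which gives $f(1)\ge(1-1/e)\,q([j])$. Each element lies in $R_1$ independently with probability $1-e^{-q_i}\le q_i$. As the rank is monotone, $\E[\rank(R)]\ge f(1)$.

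\paragraph{$k$-Systems.}
By definition, for every set $U$, each feasible subset of $U$ is at most $k$ times as large as each maximal feasible subset of $U$. Let $W\subseteq[j]$ be the set of elements that $\so$ skips because they cannot be added. Then $G_j$ is a maximal feasible subset of $G_j\cup W$. So every feasible set has at most $k|G_j|$ elements in $W$, and therefore $q(W)\le k|G_j|$. Whether $i$ is skipped is independent of $X_i$, so
\[
\E|G_j|=\sum_{i\le j}q_i\Pr[i\notin W]=q([j])-\E[q(W)]\ \ge\ q([j])-k\E|G_j|.
\]
Rearranging gives $\E|G_j|\ge q([j])/(k+1)$. \qed

\end{document}
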